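\documentclass[11pt]{article}
\usepackage{amssymb,fullpage,amsmath,amsthm}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\run}{\operatorname{time}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\title{How cheap can a thermodynamic cycle be\\ in a physically universal system?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a physically universal cellular automaton (CA), the environment can perform any operation on any finite region, so no region can be shielded forever. Janzing and Wocjan measure the cost of a process by the number of cells that must be initialized. They give a linear lower bound on the cost of $n$ operations in Schaeffer's CA and ask whether physical universality is compatible with sublinear cost.

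We determine which growth of the cost is possible when operations are performed at a constant rate. For every dimension and every computable, nondecreasing, unbounded function $g$, we construct a reversible physically universal CA in which any operation can be repeated $n$ times at cost at most $g(n)$, for all large $n$. The cost can thus be $\log\log n$, or the inverse Ackermann function. For bijective operations the controller runs in an exact cycle. Conversely, in every physically universal CA the cost at a constant rate is bounded below by some function $g$ of this kind. If the CA is efficiently physically universal, the range of the device must grow at least like a positive power of $n$.
\end{abstract}

\section{Why universal control might make cycles expensive}

\subsection{The conflict between control and isolation}

A machine that is to run for a long time has to be protected from an environment whose state is unknown. Many CAs offer this protection for a fixed price, because they have indestructible walls. Physical universality, introduced by Janzing \cite{Janzing}, rules out such walls. It demands that every map on a finite region can be carried out by preparing the other cells and waiting. Schaeffer \cite{Schaeffer} found a CA with this property in two dimensions, and Salo and T\"orm\"a \cite{ST} found one in one dimension.

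Janzing and Wocjan \cite{JW} use these systems as models of thermodynamics. Guided by Landauer's principle, they charge one unit for every initialized cell. Their main theorem states that restoring a cell $n$ times in Schaeffer's CA costs at least $n/4-1$. Behind this bound is a special feature of that CA: every finite pattern quickly disperses. They ask whether another physically universal CA could perform $n$ operations at cost $o(n)$ (their Question~1), or store information for time $t$ at cost $o(t)$ (their Question~2).

\subsection{What physical universality alone implies}

Sublinear cost would still leave room for a quantitative law. For example, $k$ initialized cells have only exponentially many states, which suggests a lower bound of order $\log n$. We show that no such law holds in general. The cost can grow more slowly than any prescribed computable function that increases to infinity (Theorem~\ref{thm:main}). This holds for a reversible CA, for all operations, with bounded waiting times between operations, and for every state of the environment. In particular, both questions have positive answers in their `for all' form.

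For bounded waiting times this is the best possible statement. Every physically universal CA obeys some computable unbounded lower bound (Theorem~\ref{thm:lower}).

\subsection{Earlier ideas that we use}

Our proof of universality follows Schaeffer's scheme: turn the input into free particles, intercept them, compute, and assemble the output by the reverse process. The four particle velocities, and the use of collisions that need both directions of motion, come from Ref.~\cite{ST}. That paper also constructs a reversibly universal CA, and our Theorem~\ref{thm:scatter} is a statement in the same spirit.

Our locks rest on Post's observation \cite{Post} that allowing a deterministic machine to step backwards gives it no shortcut to halting. Machines that halt from every configuration go back to Davis \cite{Davis}. Marking each tape cell with the side on which its head lies is a standard technique; see, e.g., Ref.~\cite{KO}. Ref.~\cite{Kari} drives a Turing machine inside a reversible CA by passing signals, and Ref.~\cite{Glassy} obtains very slow relaxation from local rewriting rules. Our task is to make walls of this kind withstand every environment for a long time while every finite pattern, however malformed, remains controllable.

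Section~\ref{sec:informal} describes the idea and Section~\ref{sec:setting} fixes the definitions. Section~\ref{sec:ca} defines the CA, and Section~\ref{sec:control} shows how to control it. The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.

\section{Walls with locks: informal description}\label{sec:informal}

Our CA contains particles and walls that reflect them. A wall can be removed only from its right side, and only if the cell there is blank. We lock the wall by writing a configuration of a Turing machine next to it. Collisions of particles drive this machine forwards or backwards, and the lock can be cleared only after the machine has halted.

The machine halts from every configuration, so a sufficiently patient environment can open every wall. On the other hand, a lock of length $k$ can have an enormous running time. The work space for this computation is not part of the initialized device. It has to be supplied by the environment that tries to open the lock. This is why counting the states of the device gives no logarithmic lower bound.

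Between two walls we place a controller made of finitely many particles. They pass through the center of the chamber, perform the operation and leave unchanged. The walls then send them back for the next round.

\section{The formal setting}\label{sec:setting}

We use the notions of Ref.~\cite{JW}. A CA is a translation invariant map $\alpha$ on $\Sigma^{\Z^d}$, where $2\le|\Sigma|<\infty$, such that the new state of a cell depends only on the cells within some distance $\kappa\geq 1$. Distances refer to the maximum norm. The CA is \emph{reversible} if $\alpha$ is bijective. The sign $\oplus$ joins configurations of disjoint regions.

\begin{Definition}[physical universality]
Let $X,Y\subset\Z^d$ be finite. A configuration $\phi$ of the complement of $X$ implements $f:\Sigma^X\to\Sigma^Y$ in time $t$ if $\alpha^t(\phi\oplus x)$ equals $f(x)$ on $Y$ for all $x\in\Sigma^X$. The CA is physically universal if every such $f$ has an implementation. It is efficiently physically universal if $t$ can be bounded by a polynomial in the diameters of $X$ and $Y$, their distance, and the circuit size of $f$.
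\end{Definition}

\begin{Definition}[device]\label{def:device}
Let $X$ be finite and nonempty, and let $f_1,\dots,f_n$ be maps from $\Sigma^X$ to itself. A device for this sequence is a tuple $(Z,\phi_Z,t_1,\dots,t_n)$, where $Z$ is a finite region disjoint from $X$, $\phi_Z\in\Sigma^Z$, and the waiting times $t_j$ are positive integers. For each $j$, every extension of $\phi_Z$ to the complement of $X$ must implement $f_j\circ\cdots\circ f_1$ in time $t_1+\dots+t_j$. The cost of the device is $|Z|$ and its size is $|Z\cup X|$. Its range is the side length of the smallest cube containing $Z\cup X$.
\end{Definition}

A \emph{computable growth rate} is a computable, nondecreasing, unbounded function $g:\N\to\N$.

\section{A reversible CA with locked walls}\label{sec:ca}

Fix a dimension $d\ge1$ and a computable function $h$ with $h(k)\ge k$. A lock of length $k$ will hold for $h(k)$ time steps.

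\subsection{The locks}

We use deterministic Turing machines with a finite tape that can grow to the right. The machine sees its state, the scanned letter, whether the head is on the first cell, and whether it is on the last cell. It then either halts, or updates state and letter and moves the head by at most one cell. It never moves left from the first cell. Moving right from the last cell appends a cell with a fixed letter.

We write configurations as \emph{tape words} in $\sL^*\sH\sR^*$. Here $\sH$ is the set of \emph{heads}, that is, pairs of a state and a letter, and $\sL,\sR$ are disjoint copies of the tape alphabet. Let $\run(w)$ be the number of steps from $w$ until the machine halts.

\begin{Lemma}[slow machines that always halt]\label{lem:machine}
There is a machine such that $\run(w)<\infty$ for every tape word $w$, and for each $k\ge1$ some tape word $w_k$ of length $k$ has $\run(w_k)\ge h(k)$.
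\end{Lemma}

\begin{proof}
Let $P$ be a counter program that computes $h$ in an initially empty counter. On input $k$ it executes at least $h(k)$ instructions. Add counters $c_1,c_2,c_3$ and an auxiliary counter for copying, and repeat the following round. Clear all counters except $c_1,c_2$, and increment $c_2$. Copy $c_1$ to the input of $P$ and $c_2$ to $c_3$. Then run $P$, decrementing $c_3$ before each instruction. Halt if $P$ halts, and start a new round if $c_3$ is exhausted.

Every loop within a round decreases a counter that it never increases. So the current round ends, whatever the initial instruction and counter values. All later rounds begin with the same value of $c_1$ and with increasing values of $c_2$. Hence $P$ is eventually run to completion.

A Turing machine can store each counter as the number of occurrences of a letter reserved for it. To increment, it walks to the right end and appends the letter. To test and decrement, it walks to the left end, sweeps right, and replaces the first occurrence, if any, by a neutral letter. These routines terminate from all their states and head positions, and every tape represents some counter values. Thus the machine always halts. For $w_k$ take $k$ copies of the letter of $c_1$, with the head in the initial state.
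\end{proof}

The \emph{lock alphabet} is $\Gamma=\{0,\#\}\cup\sL\cup\sH\cup\sR$. We call $0$ the blank and $\#$ a \emph{wall}. We use the following length preserving rules $u\to u'$. In the first two, $u=u_1u_2u_3u_4$ with $u_2\in\sH$, and the head counts as being on the first cell if $u_1\notin\sL$ and on the last cell if $u_3\notin\sR$.
\begin{itemize}
\item[(R1)] If the machine makes a step, $u'$ is the result of that step. A step that appends a cell is allowed only if $u_3=u_4=0$.
\item[(R2)] If the machine halts, $u'=u_1\,0\,u_3u_4$.
\item[(R3)] $y\,0\to0\,0$ for $y\in\sL\cup\{\#\}$.
\item[(R4)] $y\,y'y''\to y\,0\,y''$ for $y\notin\sH\cup\sR$, $y'\in\sR$ and $y''\in\Gamma$.
\end{itemize}
The cells to which a rule is applied form its \emph{window}. No rule changes the last cell of its window, creates a wall, or applies to a blank window. The only rule that removes a wall is $\#0\to00$.

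The \emph{zone} of a head consists of the head, the maximal run of $\sL$-symbols on its left, and the maximal run of $\sR$-symbols on its right. Different heads have disjoint zones.

\begin{Lemma}[locks can be opened, but only slowly]\label{lem:lock}
\leavevmode
\begin{itemize}
\item[(a)] Every finite word on a blank background can be erased by a sequence of rules. As long as there are walls, each window begins at or after the rightmost wall and ends after it.
\item[(b)] Let a bi-infinite word contain $\#w0$, where $w$ is a tape word. In each round, apply arbitrary rules and reversed rules in pairwise disjoint windows. Then this wall survives the first $\run(w)$ rounds.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Consider the last nonblank symbol. If it lies in $\sL\cup\{\#\}$, erase it by (R3). If it ends a maximal run of $\sR$-symbols that is not preceded by a head, erase the first symbol of that run by (R4). Otherwise it ends a zone. Then apply (R1) to this zone until the machine halts, and erase the head by (R2). In each case the pair (number of heads, number of nonblank symbols) decreases lexicographically, and the windows lie as claimed.

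(b) Suppose the wall is at $m$ and is followed by a zone on $[m+1,e]$ with positive running time. Consider an application other than a move of this zone's head by (R1), its reverse, or (R2). We claim that it changes no cell of $[m,e]$ and writes no $\sR$-symbol at $e+1$. In either direction, the rules act as follows.
\begin{itemize}
\item (R1) changes a block of type $\sH\leftrightarrow\sH$, $\sL\sH\leftrightarrow\sH\sR$ or $\sH0\leftrightarrow\sL\sH$. The block belongs to another head, so it avoids $[m,e]$. Its first cell never receives an $\sR$-symbol.
\item (R2) exchanges a blank and a head outside the zone.
\item (R3) writes no $\sR$-symbol. It changes a symbol in $\sL\cup\{\#,0\}$ whose right neighbor is blank, and $[m,e]$ has no such symbol.
\item (R4) changes a symbol in $\sR\cup\{0\}$ whose left neighbor is not in $\sH\cup\sR$, and $[m,e+1]$ has no such symbol.
\end{itemize}
This proves the claim. In each round at most one application acts on the zone's own head. It is not (R2), because the running time is positive. Rule (R1) replaces the zone by its successor and keeps its left end; the second blank required for appending prevents foreign $\sR$-symbols from joining. Reversed (R1) therefore replaces the zone by a predecessor with the same left end. So the wall survives the round, and the running time drops by at most one.
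\end{proof}

\subsection{The update rule}

A cell holds a lock symbol from $\Gamma$, a \emph{register} of $b$ bits, and four \emph{tracks} of $b$ bits each, indexed by the velocities $V=\{-2,-1,1,2\}$. A nonzero string on a track is a \emph{particle}, and the string is its \emph{label}. Particles move along \emph{rows}, the lines parallel to the first unit vector $e_1$. By \emph{position} we mean the first coordinate. A time step is $\alpha=F\circ M$, where $M$ moves particles and $F$ fires gates.

\paragraph{Motion}
A wall at position $p$ closes the edge between $p$ and $p+1$. In an \emph{elementary move}, a particle crosses the next edge in its direction if that edge is open. Otherwise it stays in its cell and reverses its velocity. The map $M$ makes $|v|$ elementary moves with each particle of velocity $v$. It is bijective, and $M^{-1}=\rho M\rho$, where $\rho$ reverses all velocities.

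\paragraph{Gates}
A \emph{gate} consists of a velocity $v\in V$, which selects its \emph{spare track}, and one of the following involutions at a cell $z$.
\begin{itemize}
\item A \emph{lock gate} belongs to a rule $u\to u'$. It acts on the window of $|u|$ lock symbols ending at $z$ and on the spare track of $z$. It exchanges $(u,0^b)$ with $(u',1^b)$ and fixes all other contents.
\item A \emph{swap gate} exchanges the register and the spare track of $z$.
\item A \emph{logic gate} applies NOT, controlled NOT or Toffoli to specified bits of the registers at $z$ and $z+e_i$, for a specified $i\le d$.
\end{itemize}
The number of gates is $O(b^3)$. We choose $b$ so large that the gates can be given distinct nonzero labels. Everything below holds for every such labeling.

A cell is \emph{active} for a gate if its three tracks other than the spare one carry the label of that gate. A cell is active for at most one gate, and an active cell contains both a left-mover and a right-mover. A cell that is active for a lock gate \emph{fires} unless one of the next three cells to its right is active. A cell that is active for any other gate fires unless another cell within distance one is active. The map $F$ applies the gates of all firing cells.

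These gates act on disjoint data. They do not change which cells are active for which gates. Hence $F$ is an involution and $\alpha$ is a reversible CA. On the lock symbols of a row, one time step is a round in the sense of Lemma~\ref{lem:lock}(b). A wall at $p$ can be created or removed only by a firing at $p+1$.

\paragraph{Time reversal}
With $\theta=\rho F$ we have
\begin{equation}\label{eq:reversal}
\theta\alpha^{-1}\theta^{-1}=\rho FM^{-1}\rho=(\rho F\rho)M.
\end{equation}
The right hand side is our CA with another labeling, in which gates that differ by $v\leftrightarrow-v$ have exchanged labels. So all statements about the future have counterparts about the past.

\section{Controlling an unknown pattern from far away}\label{sec:control}

A configuration is \emph{finite} if all but finitely many cells are zero in every component. A \emph{trajectory} is a sequence $\gamma(t)=\alpha^t(\gamma)$, $t\in\Z$, with $\gamma$ finite. A row \emph{settles} if it has no wall and no active cell for all large $t$. Its particles then follow straight world lines, and from some time on no two of them meet in a cell. A trajectory settles if all its rows do. Settling \emph{in the past} is defined in the same way for $t\to-\infty$.

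The particles and lock symbols of a row can be changed only by firings in that row. The statements about single rows below hold whatever the other rows do.

\subsection{Activity does not spread}

A row is \emph{$m$-confined} if it has no left-mover and no wall at positions greater than $m$.

\begin{Lemma}[confinement]\label{lem:confine}
\leavevmode
\begin{itemize}
\item[(a)] An $m$-confined row stays $m$-confined, and its lock symbols at positions $\ge m$ never change. If there is no wall at $m$, the next step makes it $(m-1)$-confined and leaves the lock symbol at $m-1$ unchanged.
\item[(b)] The property of having no right-mover at positions $<a$ and no wall at positions $<a-1$ is preserved. An $(a-2)$-confined row with this property settles.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) After $M$, every left-mover is at a position $\le m-1$ or on a wall. The same then holds for every active cell. A firing changes tracks only in its own cell, and lock symbols only to the left of it.

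(b) A particle turns to the right at $p$ only if there is a wall at $p-1$. So after $M$ all right-movers, and hence all active cells, are at positions $\ge a$. New walls appear only at positions $\ge a-1$. If the row is also $(a-2)$-confined, it never again has a wall or a cell with particles of both directions.
\end{proof}

\subsection{Firing a single gate}

Consider a gate with spare track $v$. The \emph{direct pulse} for this gate aimed at $(z,t)$ consists of three particles with its label, one for each velocity $v'\ne v$. They are placed at $z-tv'e_1$ at time $0$.

Let $z_1$ be the position of $z$, and let $m<z_1$. The \emph{reflected pulse} with mirror $m$ is obtained by replacing each right-mover of the direct pulse, at position $p$, by a left-mover of the same speed at $2m+1-p$. For large $t$ it consists of three left-movers far to the right. If the only obstacle is a wall at $m$, they arrive at $(z,t)$ with the velocities of the direct pulse.

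\begin{Lemma}[late pulses]\label{lem:pulse}
Fix a trajectory, a gate, a cell $z$ and, for a reflected pulse, a mirror $m$. For all sufficiently large $t$, adding the pulse aimed at $(z,t)$ to the initial configuration has the following effects.
\begin{itemize}
\item[(a)] If the trajectory settles in the past, its far past changes only by the three straight world lines of the pulse.
\item[(b)] If the pulse is reflected, every row that settled still settles.
\item[(c)] Suppose the trajectory settles and the pulse is direct. Then the only new firing at positive times is at $(z,t)$, where the gate finds its spare track empty. The particles of the pulse fly straight on, and the new trajectory settles. The same holds for a swap gate aimed at $(z+tve_1,t)$, except that its spare track $v$ may be occupied.
\item[(d)] Suppose the row of $z$ is eventually $m$-confined with a wall at $m$. Let the pulse be reflected and belong to a rule $u\to u'$, whose window lies in $[m,\infty)$ and eventually contains $u$. Then the rule is applied at time $t$. If it removes the wall, the row is eventually $(m-1)$-confined. Otherwise the row is eventually $m$-confined, with no further change of lock symbols at positions $\ge m$.
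\end{itemize}
\end{Lemma}

\begin{proof}
Choose $T$ such that the assumed eventual properties hold from time $T$ on in the old trajectory. Require also that after $T$ no two particles meet in a settling row or, in case (d), to the right of $m$. In case (a), require that before $-T$ there are no walls and no meetings. We call these parts of space-time \emph{free}.

For large $t$, the pulse starts so far away that during $[-T,T]$ it only adds three particles in straight motion. Call these particles \emph{new}, together with a fourth one if the gate emits it. Changing $t$ merely shifts their intended world lines in time. So two new particles meet only within a bounded distance of $(z,t)$ in space and time. For large $t$, the old particles of the free parts avoid this neighborhood. Since two old particles never meet there either, a cell of the free parts can be activated only by three new particles.

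This gives (a). It gives (b) because a cell has only two tracks for left-movers.

In (c), the new particles meet only at $(z,t)$. This cell fires, since no other cell is active. Its spare track is empty, so it creates no wall. For the moving target $(z+tve_1,t)$, the new particles again meet only at the target, and the same argument applies. For large $t$, the only old particle that can be there has velocity $v$.

In (d), firings at positions $\le m$ do not change lock symbols at positions $\ge m$. No particle crosses the wall while it stands. Among any three new particles, two have the same speed $s$ and pass $(z,t)$ in opposite directions. With the reflection unfolded, their positions at time $t'$ are $z_1\pm s(t'-t)$. They share a cell only if these numbers are equal or add up to $2m+1$. Their sum is even, so $t'=t$. Thus $z$ at time $t$ is the only cell activated to the right of $m$. It fires, since only active cells on its right could prevent this, and it applies the rule.

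If the wall remains, it eventually reflects all new left-movers, and the row is $m$-confined again. If the wall is removed, then $z_1=m+1$. At time $t$ the row is then $(m+1)$-confined with blanks at $m$ and $m+1$, and we apply Lemma~\ref{lem:confine}(a) twice.
\end{proof}

\subsection{An operation that does not consume its controller}

Let $J$ be a finite set of labeled straight world lines, and let $r$ be a finite configuration of the registers. We write $r+J(t)$ for the configuration with registers $r$, blank lock symbols, and the particles of $J$ at time $t$.

\begin{Theorem}[bijections as scattering processes]\label{thm:scatter}
Let $X$ be finite and $f:\Sigma^X\to\Sigma^X$ a bijection. There are a finite configuration $\phi$ of the complement of $X$, a finite set $J$ of labeled straight world lines, finite register configurations $r_x$, and a time $T$, such that for all $x\in\Sigma^X$
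\begin{equation}\label{eq:scatter}
\alpha^t(\phi\oplus x)=
\begin{cases}
r_x+J(t)&\text{for }t\le-T,\\
r_{f(x)}+J(t)&\text{for }t\ge T.
\end{cases}
\end{equation}
\end{Theorem}

\begin{proof}
We start with $\phi=0$ and add pulses one at a time. Let $\gamma_x$ be the trajectory of $\phi\oplus x$ for the current $\phi$. Each pulse is chosen so late that it starts outside $X$ and Lemma~\ref{lem:pulse} applies to all the finitely many $\gamma_x$.

\emph{Step 1: opening all walls.}
Pick an input $x$ and a row that does not settle in $\gamma_x$. At time $0$ this row has the property of Lemma~\ref{lem:confine}(b) for some $a$. We shall add only reflected pulses, which consist of left-movers, so this property persists. The row is also $m$-confined for some $m$.

Suppose the row is eventually $m$-confined. Its lock symbols at positions $\ge m$ are then eventually constant. If the one at $m$ is not a wall, the row is eventually $(m-1)$-confined by Lemma~\ref{lem:confine}(a). Otherwise these symbols form a finite word that begins with its only wall. Lemma~\ref{lem:lock}(a) provides rules that remove this wall, and we apply them one after another by Lemma~\ref{lem:pulse}(d). Again the row is eventually $(m-1)$-confined. We continue down to $m=a-2$, at which point the row settles.

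By Lemma~\ref{lem:pulse}(b), any row that already settled for some input still does. Only finitely many rows contain particles or nonblank lock symbols, and we add pulses only to these. After finitely many repetitions, all $\gamma_x$ settle.

\emph{Step 2: erasing the remaining lock symbols.}
For each input and each row in turn, erase the final lock symbols by direct pulses, using Lemmas~\ref{lem:lock}(a) and~\ref{lem:pulse}(c). For every input, each gate finds its spare track empty. It therefore applies its rule forwards or does nothing. So no wall is created and blank rows stay blank. In the end, every $\gamma_x$ settles with blank lock symbols.

\emph{Step 3: the past.}
By (\ref{eq:reversal}), the sequences $t\mapsto\theta\gamma_x(-t)$ are trajectories of our CA with another labeling. Adding a distant pulse to them amounts to adding the same particles, with opposite velocities, to $\phi$. Steps 1 and 2 work for any finite family of trajectories, so we apply them to this one. By Lemma~\ref{lem:pulse}(a), this only adds straight world lines to the far future of $\gamma_x$. Now every $\gamma_x$ settles in both time directions with blank lock symbols.

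\emph{Step 4: absorbing all particles present so far.}
Let $\Lambda^+$ be the finite set of world lines that are occupied in the far future for at least one input. Define $\Lambda^-$ likewise for the far past. For each line in $\Lambda^+$, of velocity $v$, aim a direct pulse for the swap gate with spare track $v$ at a late point of the line. The registers are eventually constant and finitely supported, so the register at that point is zero for every input. The line is therefore empty afterwards. Treat $\Lambda^-$ in the same way in reversed time.

By Lemma~\ref{lem:pulse}(a) and (c), the particles added in this step occupy the same labeled lines in the far past and the far future, for every input. No other particles remain at either end. Let $J$ be the set of these lines. Then $\gamma_x(t)$ has the form $r_x+J(t)$ in the far past and $r_x^++J(t)$ in the far future. Since $\alpha$ is bijective, both $x\mapsto r_x$ and $x\mapsto r^+_x$ are injective.

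\emph{Step 5: computing.}
The map $\pi:r^+_x\mapsto r_{f(x)}$ is injective. View its arguments and values as bit strings on a common finite box. We compute it without garbage by Bennett's method \cite{Bennett}, using a second box of zero registers:
\[
(r,0)\mapsto(r,\pi(r))\mapsto(0,\pi(r))\mapsto(\pi(r),0).
\]
The first two arrows add a function of one box to the other modulo $2$, and the third exchanges the boxes. All three can be built from NOT, controlled NOT and Toffoli gates, with zero work bits that are returned to zero \cite{Toffoli}. Distant bits are brought together and moved back by exchanges between neighboring registers, each made of three controlled NOTs. We fire the resulting logic gates in order by direct pulses and add their lines to $J$. This gives (\ref{eq:scatter}).
\end{proof}

\section{Cost of operations in the CA with locks}\label{sec:upper}

\subsection{Closing the cycle}

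In (\ref{eq:scatter}) the particles leave on the lines on which they came. Two walls can therefore return them for another round. We place the walls asymmetrically, to avoid collisions on the way.

\begin{Theorem}[exact cycles]\label{thm:cycle}
For every finite nonempty $X$ and every bijection $f$ of $\Sigma^X$ there are constants $\tau$ and $c$ with the following property. Whenever $n\tau\le h(k)$, there is a device $(Z,\phi_Z,\tau,\dots,\tau)$ of range at most $c+k$ for $n$ repetitions of $f$.
\end{Theorem}

\begin{proof}
Take $\phi,J,r_x,T$ from Theorem~\ref{thm:scatter}. Let $D$ bound $|p-\frac12|$ for the positions $p$ of the lines of $J$ at time $0$. Enlarge $T$ so that $T>2D$. Let the \emph{core} $K=[-B,B]^d$ contain $X$ and every cell within distance $3$ of a nonzero cell of any $\alpha^t(\phi\oplus x)$ with $|t|\le T$. Choose an integer $\ell>\max\{8D,T,B+3\}$ and set $\tau=10\ell$. The \emph{chamber} is
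\[
C=[-\ell+1,4\ell]\times[-B-3,B+3]^{d-1}.
\]
In each of its rows we put walls at $-\ell$ and $4\ell$.

\emph{The return flight.}
Let the particles $J(0)$ bounce between these walls without interacting. Give a particle at position $p$ with direction $\varepsilon=\pm1$ the phase $\varepsilon(p+\ell-\frac12)$ modulo $10\ell$. Every elementary move increases the phase by one. So the motion has period $\tau$, and a particle of speed $s$ has phase
\[
\pm\ell+st+\delta,\qquad|\delta|\le D,
\]
at time $t$. Two particles in one cell have equal phases if their directions agree, and opposite phases otherwise.

Suppose three particles share a cell at time $t$. Two of them have the same speed and opposite directions, and the third has the other speed. The third is parallel to one of the two and antiparallel to the other. Hence
\[
t\equiv a\ell+e,\qquad 3t\equiv a'\ell+e'\pmod{10\ell},
\]
with $a,a'\in\{-2,0,2\}$ and $|e|,|e'|\le2D$. Since $|3e-e'|\le8D<\ell$, the number $3a-a'$ is divisible by $10$. For $a=\pm2$ its absolute value is $4$, $6$ or $8$, so $a=0$. Thus $t$ is within $2D$ of a multiple of $\tau$. In particular, no three particles meet during $[T,\tau-T]$.

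\emph{One period in an empty environment.}
Start from $\phi\oplus x$ together with the walls. Until time $T$ the walls play no role, and we reach $r_{f(x)}+J(T)$. The bouncing motion agrees with $J(t)$ for $|t|\le T$, and it activates no cell during $[T,\tau-T]$. So at time $\tau-T$ we have, apart from the walls,
\[
r_{f(x)}+J(-T)=\alpha^{-T}(\phi\oplus f(x)).
\]
At time $\tau$ we therefore have $\phi\oplus f(x)$, and the process repeats. We call this the \emph{reference evolution}.

\emph{An arbitrary environment.}
In each row of $C$, write the lock $w_k0$ after the right wall. Let
\[
Z=\bigl([-\ell,4\ell+k+1]\times[-B-3,B+3]^{d-1}\bigr)\setminus X.
\]
Let $\phi_Z$ consist of $\phi$, the walls and the locks, with all other components zero. The range is $5\ell+2+k$.

We claim that up to time $h(k)$, for any initial state outside $Z\cup X$, three things agree with the reference evolution: the particles in $C$, the whole state of $K$, and the walls at positions in $[-\ell,4\ell]$ in the rows of $C$.

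Assume this before some step. The walls let no particle enter or leave $C$. So after $M$ the particles and active cells in $C$ are those of the reference evolution. These active cells read and write only in $K$, and they fire as they do there. Firings outside $C$ are too far away to change $K$, and they change no track in $C$. A wall at a position in $[-\ell,4\ell-1]$ of these rows can be created or removed only by a firing in $C$. Finally, the walls at $4\ell$ survive by Lemma~\ref{lem:lock}(b), since $\run(w_k)\ge h(k)$. This proves the claim.

Hence $X$ is in the state $f^j(x)$ at time $j\tau$ whenever $j\tau\le h(k)$.
\end{proof}

\begin{Remark}[the controller is restored]
After each period, the core outside $X$ and all particles of the chamber outside $X$ are back in their initial state. If $X$ is overwritten by some $y$ at such a moment, the next period produces $f(y)$, provided that the locks still hold. As Ref.~\cite{JW} points out, Definition~\ref{def:device} alone does not guarantee this.
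\end{Remark}

\subsection{Arbitrarily slow growth}

\begin{Theorem}[arbitrarily slow growth of the cost]\label{thm:main}
For every $d\ge1$ and every computable growth rate $g$, there is a reversible physically universal CA on $\Z^d$ with the following properties for every finite nonempty region $X$.
\begin{itemize}
\item[(a)] For every bijection $f$ of $\Sigma^X$ there is a period $\tau$ such that, for all large $n$, there is a device for $n$ repetitions of $f$ with all waiting times equal to $\tau$, range at most $g(n)^{1/d}$, and hence size at most $g(n)$.
\item[(b)] There is a constant $\tau'$ such that, for all large $n$, every sequence of $n$ maps from $\Sigma^X$ to itself has a device with waiting times at most $\tau'$ and the same bounds on range and size.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $n_k$ be the least $n\geq 1$ with $g(n)\ge(2k+2)^d$. We take the CA of Section~\ref{sec:ca} for the computable function $h(k)=kn_k$.

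To prove physical universality, let $f:\Sigma^X\to\Sigma^Y$ be arbitrary. Take a translate $X'$ of $X$ that is disjoint from $X\cup Y$. On $X\cup Y\cup X'$, send $x$, padded with zeros, to the configuration that is $f(x)$ on $Y$, a copy of $x$ on $X'$, and zero elsewhere. This map is injective, so it extends to a bijection. Theorem~\ref{thm:cycle} implements that bijection, since $h$ is unbounded. Including the padding in the environment gives an implementation of $f$.

(a) Take $\tau,c$ from Theorem~\ref{thm:cycle}. Given a large $n$, let $k$ be the largest integer with $(2k)^d\le g(n)$. Then $n<n_k$, and $k\to\infty$ as $n\to\infty$. Once $k\ge\max\{\tau,c\}$, we have $n\tau\le h(k)$ and $c+k\le2k\le g(n)^{1/d}$.

(b) Let $q_1,\dots,q_N$ list all maps from $\Sigma^X$ to itself. Adjoin to $X$ a region large enough to hold distinct nonzero codes $\langle x,i\rangle$. On the enlarged region choose a bijection that has, for every $x$, the cycle
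\[
(x,0)\mapsto(q_1(x),\langle x,1\rangle)\mapsto\cdots\mapsto(q_N(x),\langle x,N\rangle)\mapsto(x,0).
\]
Apply Theorem~\ref{thm:cycle} to it and initialize the adjoined region to zero. In any $N+1$ consecutive periods, each $q_i$ is implemented on $X$. So the compositions $f_j\circ\cdots\circ f_1$ can be implemented in order with waiting times at most $\tau'=(N+1)\tau$. Now choose $k$ as in (a), with $\tau'$ in place of $\tau$.
\end{proof}

For $g(n)=o(n)$, part (b) answers Question~1 of Ref.~\cite{JW} for all functions. Part (a) with $f={\rm ID}$ stores the state of any region for time $t=n\tau$ at cost at most $g(t)$, which answers Question~2.

\begin{Remark}[why (a) is restricted to bijections]
Part (b) uses the freedom of Definition~\ref{def:device} to choose unequal waiting times. This cannot be avoided. Suppose a reversible CA repeats a non-bijective $f$ $n$ times with a device of size $k$ and equal waiting times $\tau$. Take $x$ outside the image of $f$, and let $A$ be the set of configurations extending $\phi_Z\oplus x$. Then $\alpha^{j\tau}A\cap A=\emptyset$ for $1\le j\le n$, so $A,\alpha^\tau A,\dots,\alpha^{n\tau}A$ are pairwise disjoint. A reversible CA preserves the uniform measure, so each set has measure $|\Sigma|^{-k}$. As in Poincar\'e's recurrence argument, we obtain $k\ge\log_{|\Sigma|}(n+1)$.
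\end{Remark}

\section{Cost of operations in arbitrary physically universal CAs}\label{sec:lower}

Ref.~\cite[Theorem 3]{Janzing} shows that a finite initialization cannot keep a region in a prescribed state forever, because the environment can move unknown data into it. We start from the same idea. To bound the size of a device, we must also handle devices whose few cells lie arbitrarily far apart. Reversibility is not assumed here.

\begin{Theorem}[a computable lower bound always holds]\label{thm:lower}
For every physically universal CA there is a computable growth rate $g$ such that every device for any sequence of $n$ maps, with waiting times at most $\tau$, satisfies
\[
\max\{\text{size},\tau\}\ge g(n).
\]
If the CA is efficiently physically universal and $\tau$ is fixed, the range is $n^{\Omega(1)}$ and the size is $\Omega(\log\log n)$.
\end{Theorem}

\begin{proof}
Let $B_s$ be the ball of radius $s$ around the origin. Say that a configuration of a finite region \emph{fixes} the time $t$ if all its extensions give the origin the same state at time $t$.

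First, for no $i$ is the state of the origin at time $i$ a constant function of the initial configuration. Otherwise $\alpha^{i'}$ would be constant for all $i'\ge i$. But the CA can copy a cell over a distance greater than $\kappa i$, which takes more than $i$ steps.

Next, given $s$ and $\tau$, let $Y=B_{\kappa\tau}$, and let $Y'$ be a nearest translate of $Y$ disjoint from $B_s$. The map $\Sigma^{B_s\cup Y'}\to\Sigma^Y$ that copies $Y'$ to $Y$ is implemented in some time $t$. Whatever is prescribed initially in $B_s$, every state of $Y$ is thus possible at time $t$. By the previous paragraph, no configuration of a subset of $B_s$ fixes any of the times $t,\dots,t+\tau-1$.

Take the least $t$ with this last property and put $G(s,\tau)=t+\tau$. The property can be checked by finite search, so $G$ is computable. It is nondecreasing in $s$.

Now consider a device of size at most $k$ with waiting times at most $\tau$. Assume $0\in X$ and choose any input $x$. Then $\psi=\phi_Z\oplus x$ fixes the times $0,t_1,t_1+t_2,\dots,t_1+\dots+t_n$. Define
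\[
s_0=0,\qquad s_{i+1}=s_i+\kappa\,G(s_i,\tau).
\]
One of the $k$ shells $B_{s_{i+1}}\setminus B_{s_i}$ with $0\le i<k$ contains no cell of the device. Up to time $G(s_i,\tau)$, the origin depends only on $B_{s_{i+1}}$. In that time span, $\psi$ therefore fixes the same times as its restriction to $B_{s_i}$. So there are $\tau$ consecutive times before $G(s_i,\tau)$ that $\psi$ does not fix. A sequence that starts at $0$ and has steps at most $\tau$ cannot skip them. Hence
\[
n\le t_1+\dots+t_n<G(s_k,\tau)=:N(k,\tau).
\]
Let $g(n)$ be the least $k\ge1$ with $N(k,k)>n$. It exists because $N(k,k)\ge k$. This $g$ is a computable growth rate, and taking $k=\max\{\text{size},\tau\}$ proves the first statement.

In the efficient case the copying map is implemented in polynomial time. For fixed $\tau$, the function $G(s,\tau)$ is then polynomially bounded in $s$. A device of range $s$ lies in $B_s$, so $n<G(s,\tau)$, which bounds the range. Moreover $s_{i+1}+2\le(s_i+2)^{O(1)}$, so $\log\log N(k,\tau)=O(k)$, which bounds the size.
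\end{proof}

\section{Conclusions}

Theorems~\ref{thm:main} and~\ref{thm:lower} characterize the cost of operating at a constant rate. In every dimension, a nondecreasing function of $n$ is an eventual upper bound on the size needed for $n$ operations in some physically universal CA if and only if it eventually dominates a computable growth rate. The same is true among reversible CAs. Universal controllability thus forbids a finite machine to run at a constant rate forever, but it allows the lifetime of the machine to exceed any given computable function of its size.

The long lifetime is paid for with slow control. By Theorem~\ref{thm:lower}, our CA cannot be efficiently physically universal once $g$ grows more slowly than every power of $n$. We have also made no attempt to keep the alphabet or the periods small.

We leave two questions open. The first is whether the bounds for efficiently physically universal CAs can be attained. The second is whether a bounded cost becomes possible when the waiting times may grow without limit.

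\end{document}
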